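\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\Lmin}{\underline L_0}
\newcommand{\Lmax}{\bar L_0}

\title{Sharp Volume Thresholds for Almost Lyapunov Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An almost Lyapunov function may fail to decrease on a ``bad'' subset of the phase space. We ask how large this set can be before convergence is lost. For its total volume we find the exact threshold in every dimension: it is the volume of an explicit solid torus. For the volume of its connected components we give a threshold larger than that of Liu, Liberzon and Zharnitsky, without their two side conditions. This second threshold is exact on an explicit range of parameters, asymptotically exact for slowly varying vector fields, and always within a factor $1+\pi$ of the best possible.
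\end{abstract}

\section{Introduction}

Lyapunov's direct method \cite{Kh} asks for a function $V$ that decreases along solutions at every state of a region. This is often hard to verify. A randomized test \cite{TCD}, for instance, certifies only that the decrease condition fails on a set of small volume. A function with this weaker property is called an \emph{almost Lyapunov function}, and one would like to know how small the volume has to be.

The first result in this direction, by Liberzon, Ying and Zharnitsky \cite{LYZ}, compares a solution with nearby solutions that miss the bad set. Liu, Liberzon and Zharnitsky \cite{LLZ16,LLZ} then introduced a geometric method: a solution along which $V$ does not decrease carries with it a tube that lies in the bad set. Their theorem \cite[Theorem 3.1]{LLZ} gives convergence when every connected component of the bad set has volume below an explicit threshold. It assumes that the vector field does not vanish and that $V$ never grows as fast as it is required to decay. They remark that the threshold seems conservative, and they propose tubes of variable radius, but note the difficulty of turning such tubes into a volume bound \cite[Section 6.2]{LLZ}. Later work treats systems with inputs through a bound on the time spent in the bad set \cite{LL}, and incrementally stable systems through the radius of a ball of given volume \cite{Bo}. Other ways of using a non-monotonic $V$ can be found in \cite{Bu,AP,Ka}. We know of no earlier sharp version of the tube criterion.

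In this paper we carry out the variable-radius argument and show that the outcome is optimal. Two lengths govern the answer. The first, $r$, is the required decay rate of $V$ divided by the Lipschitz constant of $\dot V$. The second, $R$, is the minimal speed divided by the Lipschitz constant of the vector field. Solutions converge whenever the bad set has less volume than the $r$-neighborhood of a circle of radius $R$, and no larger volume will do. If only the individual components are small, there is a second obstruction, a chain of spindle-shaped components. We compute the optimal spindle, and we determine the componentwise threshold exactly in one range of parameters and up to a factor $1+\pi$ in all others.

The tube, and the buffer that keeps it inside the region of interest, come from \cite{LLZ}. The difference is that we allow the tube to overlap itself. We prove that a solution of a Lipschitz differential equation has chords at least as long as those of a uniformly traversed circle. This is a quantitative form of Yorke's bound on periods \cite{Yo}, and an analogue of Schur's comparison theorem \cite{Su} with time in place of arc length. A theorem of Bezdek and Connelly \cite{BC} on the Kneser--Poulsen conjecture then compares the volume of the tube with that of a tube around the circle.

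Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. The convergence theorem is proved in Section \ref{sec:proof} and its optimality in Section \ref{sec:opt}. Section \ref{sec:global} draws a global consequence, Section \ref{sec:ex} discusses two examples, and Section \ref{sec:concl} concludes. The chord inequality is proved in Appendix \ref{app:chord}, and the optimal spindle is constructed in Appendix \ref{app:spindle}.

\section{Preliminaries}\label{sec:prelim}

Let $n\ge2$ and consider
\begin{equation}\label{sys}
\dot x=f(x),\qquad x\in\R^n,\qquad f(0)=0,
\end{equation}
with $f$ locally Lipschitz. Let $V:\R^n\to[0,\infty)$ be positive definite and $C^1$ with locally Lipschitz gradient $V_x$, and write $\dot V=V_x\cdot f$. Fix $a>0$ and $0<c_1<c_2$, and put
\[
D:=\{x:c_1\le V(x)\le c_2\},\qquad \Omega:=\{x\in D:\dot V(x)>-aV(x)\}.
\]
We assume that $D$ is compact. (The bad set of \cite{LLZ} is defined by the non-strict inequality, so it contains $\Omega$.) Statements about a solution refer to its maximal forward interval of existence. We write $B(x,p)$ for the open ball, $\chi(k)$ for the volume of the unit ball of $\R^k$, and $u^+=\max\{u,0\}$. The \emph{inradius} of a set is the supremum of the radii of the balls contained in it.

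Let $M_1:=\max_D|V_x|$, and let $\alpha,b>0$ be any constants with
\[
|\dot V(x)-\dot V(x')|\le\alpha|x-x'|,\qquad \dot V(x)\le b\qquad\forall x,x'\in D .
\]
Let $d_\Omega$ be the inradius of $\Omega$. Fix any $\Delta\ge M_1d_\Omega$ and define
\[
D^*:=\{x:c_1+\Delta<V(x)<c_2-\Delta\}.
\]
If all components of $\Omega$ have volume at most $\epsilon$, one may take $\Delta=M_1(\epsilon/\chi(n))^{1/n}$, which is the buffer used in \cite{LLZ}. Next let $L_1,\Lmax>0$ and $\Lmin\ge0$ be any constants with
\begin{equation}\label{fbounds}
|f(x)-f(x')|\le L_1|x-x'|,\qquad \Lmin\le|f(x)|\le\Lmax\qquad\forall x,x'\in D^*.
\end{equation}
Bounds valid on all of $D$ will do. With such bounds one may take $\alpha=M_1L_1+M_2\Lmax$, where $M_2$ is a Lipschitz constant of $V_x$ on $D$ \cite[Lemma 4.2]{LLZ}. Set
\[
r:=\frac{ac_1}{\alpha},\qquad \bar r:=\frac{ac_1+b}{\alpha},\qquad R:=\frac{\Lmin}{L_1},\qquad \tau:=\frac{2\pi}{L_1}.
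\]

The volume of the $p$-neighborhood in $\R^n$ of a circle of radius $R$ is
\begin{equation}\label{Psi}
\Psi(p):=2\pi p^{n-1}\int_{z\in\R^{n-1},\,|z|<1}(R+pz_1)^+\,dz .
\end{equation}
The integral is an even convex function of $p$, so it is nondecreasing for $p\ge0$. Hence $\Psi$ is convex and strictly increasing on $[0,\infty)$, and
\begin{equation}\label{Psilow}
\Psi(p)\ge2\pi R\,\chi(n-1)p^{n-1},\quad\text{with equality for }p\le R .
\end{equation}
If $R=0$ then $\Psi(p)=\chi(n)p^n$. For $0<s\le r$ define
\[
\Gamma(s):=\tau\max_{s\le p\le\bar r}\frac{p-s}{\Psi(p)} .
\]

The volume of the optimal spindle is given by the following formula. Let $p_s:=\frac{n-1}{n-2}s$, with $p_s=\infty$ if $n=2$. For $s<p\le p_s$ put
\[
\mu(p):=\frac{\chi(n-1)p^{n-1}}{p-s},\qquad q_p(u):=s+\frac{\chi(n-1)u^{n-1}}{\mu(p)} .
\]
The function $q_p(u)-u$ is convex and vanishes at $u=p$, where its slope is $\big((n-2)p-(n-1)s\big)/p\le0$. It is therefore positive on $[0,p)$, and it is positive for all $u\ne p$ if $p=p_s$. Define
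\begin{equation}\label{S}
\begin{gathered}
\Phi_s(p):=\mu(p)s^2+2\int_{z\in\R^{n-1},\,|z|<p}\sqrt{q_p(|z|)^2-|z|^2}\,dz,\\
S(s):=\min_{s<p\le\min\{\bar r,p_s\}}\Phi_s(p).
\end{gathered}
\end{equation}
The minimum exists and is continuous in $s$, because $\Phi_s(p)$ is jointly continuous and blows up as $p\downarrow s$. Note that $S$ does not depend on the bounds \eqref{fbounds}. Finally, set
\[
\epsilon_A(s):=\frac{s^2}{\Lmax\Gamma(s)},\qquad
\epsilon_B(s):=\Big(\frac1{S(s)}+\frac{\pi}{\Psi(s)}\Big)^{-1},
\]
\[
\bar\epsilon(s):=\min\Big\{\Psi(s),\ \max\big\{\epsilon_A(s),\,\epsilon_B(s),\,\chi(n)s^n\big\}\Big\}.
\]

\section{Main result}\label{sec:main}

\begin{Theorem}\label{thm:main}
In the setting of Section \ref{sec:prelim}, suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\vol(\Omega)\le\epsilon<\Psi(r)$;
\item[(ii)] every connected component of $\Omega$ has volume at most $\epsilon$, and $\epsilon<\bar\epsilon(r)$.
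\end{itemize}
Put $G:=\alpha\Gamma(r)\epsilon$ if (i) holds or $\epsilon<\epsilon_A(r)$, and $G:=2\alpha\Gamma(r)\epsilon$ otherwise. Then there is $T<\infty$ with the following properties.
\begin{enumerate}
\item If a solution of \eqref{sys} lies in $D^*$ on $[t_1,t_2]$, then $t_2-t_1<T$ and $V(x(t_2))\le V(x(t_1))+G$.
\item If $V_0:=\max\{V(x(0)),c_1+\Delta\}<c_2-\Delta-G$, then $V(x(t))\le V_0+G$ for all $t\ge0$, the solution reaches $\{V\le c_1+\Delta\}$ by time $T$, and
\[
V(x(t))\le c_1+\Delta+G\qquad\forall t\ge T.
\]
\end{enumerate}
\end{Theorem}

When $r\le R$, condition (i) reads
\[
\vol(\Omega)<\frac{2\pi\Lmin}{L_1}\,\chi(n-1)\Big(\frac{ac_1}{\alpha}\Big)^{n-1},
\]
which involves neither $b$ nor $\Lmax$.

To say in what sense the thresholds are optimal, fix $n\ge2$ and numbers $0<r<\bar r$, $L_1>0$ and $0\le\Lmin<\Lmax$. Call a system \emph{admissible} if it fits Section \ref{sec:prelim} with these numbers, for some choice of $V,a,c_1,c_2,\alpha,b,\Delta$. Consider the admissible systems that have a solution staying in $D^*$ for all $t\ge0$. Let $\epsilon^*_{\rm tot}$ be the infimum of $\vol(\Omega)$ over these systems, and let $\epsilon^*_{\rm comp}$ be the infimum of the supremum of the volumes of the components of $\Omega$. No criterion of type (i) or (ii) in terms of the fixed numbers can have a larger threshold.

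\begin{Theorem}\label{thm:opt}
For all such numbers,
\[
\epsilon^*_{\rm tot}=\Psi(r),\qquad \bar\epsilon(r)\le\epsilon^*_{\rm comp}\le\Psi(r),\qquad \epsilon^*_{\rm comp}<S(r).
\]
Consequently:
\begin{enumerate}
\item $\epsilon^*_{\rm comp}=\bar\epsilon(r)=\Psi(r)$ whenever $\epsilon_A(r)\ge\Psi(r)$. This is the case if $2\pi\Lmax(\bar r-r)\le L_1r^2$. It is also the case, for every $\bar r$, if $n\ge3$ and $\pi\Lmax\le(n-1)L_1r$.
\item Always $\epsilon^*_{\rm comp}\le\big(1+\pi\min\{1,S(r)/\Psi(r)\}\big)\,\bar\epsilon(r)$. In particular, $\bar\epsilon(r)$ and $\epsilon^*_{\rm comp}$ both tend to $S(r)$ as $R\to\infty$ with $r,\bar r$ fixed.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:main} contains \cite[Theorem 3.1]{LLZ}. That theorem assumes $\Lmin>0$ and $b<ac_1$, and uses a parameter $\eta\in(b/(ac_1),1)$ such that $\gamma:=(1-\eta)ac_1/(\alpha+\eta aM_1)<R$. Its threshold is $\min\{\epsilon_1,\epsilon_2\}$ and its overshoot is $g\epsilon$, where, with $A:=\chi(n-1)\gamma^{n-1}$,
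\[
\epsilon_1=2RA\Big(\pi-\arcsin\frac\gamma R\Big),\qquad
\epsilon_2=A\frac{\Lmin(b+\eta ac_1)^2}{\alpha\Lmax b},\qquad g=\frac b{\Lmin A}.
\]
We have $\gamma\le(1-\eta)r$, and \eqref{Psilow} gives $\alpha\Gamma(r)\le b/\big(\Lmin\chi(n-1)r^{n-1}\big)$. Together with $b<\eta ac_1$ this yields
\begin{gather*}
\epsilon_1<(1-\eta)^{n-1}\Psi(r),\qquad
\epsilon_2<4\eta^2(1-\eta)^{n-1}\epsilon_A(r)\le\tfrac{16}{27}\epsilon_A(r),\\
\alpha\Gamma(r)\le(1-\eta)^{n-1}g .
\end{gather*}
So the new threshold is always larger and the new overshoot is always smaller. The requirement $c_1+\Delta<c_2-\Delta-G$ in part 2 of Theorem \ref{thm:main} is also used in \cite{LLZ}, when a solution is restarted from the inner boundary of $D^*$.
\end{Remark}

\begin{Remark}
The proof gives a rate. Suppose that (i) or (ii) holds with some $s<r$ in place of $r$ in the threshold. Then, for as long as the solution stays in $D^*$,
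\begin{equation}\label{rate}
V(x(t))\le V(x(0))-\alpha(r-s)t+2\alpha\Gamma(s)\epsilon .
\end{equation}
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The argument has four steps.
\begin{enumerate}
\item To each state we attach a ball contained in $\Omega$, whose radius controls $\dot V$.
\item Over a time interval of length at most $\tau$, these balls fill at least as much volume as the same balls placed along a circle.
\item This bounds the time average of the radius, which settles case (i).
\item In case (ii) we show that $V$ gains nothing from a complete passage through a component, because the radius has to grow from zero and return to zero.
\end{enumerate}

\subsection{A ball of variable radius}

For $x\in D$ let $\rho(x):=(\dot V(x)+ac_1)^+/\alpha$. This function is $1$-Lipschitz, and
\begin{equation}\label{Vrho}
0\le\rho\le\bar r,\qquad \dot V\le\alpha(\rho-r).
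\end{equation}

\begin{Lemma}\label{lem:ball}
If $x\in D^*$ then $B(x,\rho(x))\subseteq\Omega$.
\end{Lemma}
\begin{proof}
If $x'\in D$ and $|x'-x|<\rho(x)$, then $\dot V(x')>\dot V(x)-\alpha\rho(x)=-ac_1\ge-aV(x')$, so $x'\in\Omega$. Let $d$ be the distance from $x$ to the complement of $D$. The closed ball of radius $d$ about $x$ lies in $D$ and contains a point where $V$ equals $c_1$ or $c_2$. Hence $M_1d>\Delta\ge M_1d_\Omega$, so $d>d_\Omega$. The ball of radius $\min\{\rho(x),d\}$ about $x$ lies in $\Omega$, so this minimum is at most $d_\Omega$. It therefore equals $\rho(x)$.
\end{proof}

From now on $x(\cdot)$ is a solution, all time intervals are compact and are mapped by it into $D^*$, and $\rho(t)$ stands for $\rho(x(t))$. The tube over an interval $I$ is
\[
W_I:=\bigcup_{t\in I}B(x(t),\rho(t))\subseteq\Omega .
\]

\subsection{Comparison with a circle}

\begin{Proposition}\label{prop:chord}
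Let $x$ be a $C^1$ curve in $\R^n$, defined on an interval. Let $L>0$ and $v\ge0$, and suppose that $|\dot x(t)|\ge v$ and $|\dot x(t)-\dot x(t')|\le L|x(t)-x(t')|$ for all $t,t'$. Then
\[
|x(t)-x(t')|\ge\frac{2v}{L}\sin\frac{L|t-t'|}{2}\qquad\text{whenever }|t-t'|\le\frac{2\pi}L .
\]
\end{Proposition}

The proof is in Appendix \ref{app:chord}. To pass from chords to volumes we use \cite[Theorem 1]{BC}, which states the following. \emph{Suppose that finitely many points of $\R^n$ are carried to new positions in $\R^n$ by a piecewise smooth motion in $\R^{n+2}=\R^n\times\R^2$, during which no distance between two of the points decreases. Then, for any fixed radii, the volume of the union of the $n$-dimensional balls centered at the new points is at least that for the old points.} We need a direct consequence.

\begin{Lemma}\label{lem:KP}
Let $x:I\to\R^n$, $y:I\to\R^2\subseteq\R^n$ and $\rho:I\to[0,\infty)$ be continuous, with $|y(t)-y(t')|\le|x(t)-x(t')|$ for all $t,t'\in I$. Then
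\[
\vol\bigcup_{t\in I}B(y(t),\rho(t))\le\vol\bigcup_{t\in I}B(x(t),\rho(t)).
\]
\end{Lemma}
\begin{proof}
Both unions are unchanged if $t$ is restricted to a countable dense set, so it suffices to treat finitely many times $t_i$. In $\R^n\times\R^2$, first rotate the planar configuration $(y(t_i),0)$ rigidly to $(0,y(t_i))$. Then move it along $(x(t_i)\sin\vartheta,\,y(t_i)\cos\vartheta)$ for $0\le\vartheta\le\pi/2$. The squared distances
\[
|x(t_i)-x(t_j)|^2\sin^2\vartheta+|y(t_i)-y(t_j)|^2\cos^2\vartheta
\]
do not decrease, so the quoted theorem applies.
\end{proof}

\begin{Proposition}\label{prop:window}
Let $0<|I|\le\tau$, and let $\rho_I$ be the mean value of $\rho(t)$ over $I$. Then
\[
\vol(W_I)\ge\frac1\tau\int_I\Psi(\rho(t))\,dt\ge\frac{|I|}\tau\Psi(\rho_I).
\]
\end{Proposition}
\begin{proof}
Let $y(t)=R(\cos L_1t,\sin L_1t)$. By \eqref{fbounds} and Proposition \ref{prop:chord}, Lemma \ref{lem:KP} applies, so it suffices to estimate the union of the balls $B(y(t),\rho(t))$. Use cylindrical coordinates $(\varphi,u,z)$ with $u>0$ and $z\in\R^{n-2}$; the volume element is $u\,d\varphi\,du\,dz$. In the half-hyperplane $\varphi=L_1t$, the union contains the set $(u-R)^2+|z|^2<\rho(t)^2$. The integral of $u$ over this set is $\Psi(\rho(t))/2\pi$. These half-hyperplanes are distinct for distinct interior points of $I$, so integration in $\varphi$ gives the first inequality. The second is Jensen's inequality.
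\end{proof}

\subsection{Growth of $V$ along a tube of small volume}

Fix $s\in(0,r]$. Call an interval $J$ \emph{thin} if $\vol(W_J)\le\epsilon$. Subintervals of thin intervals are thin. In case (i) every interval is thin. In case (ii) an interval is thin if $\rho>0$ in its interior, because $W_J$ is then a connected subset of $\Omega$.

\begin{Lemma}\label{lem:gain}
If $\epsilon\le\Psi(s)$ and $J$ is thin, then $\int_J(\rho-s)\,dt\le\Gamma(s)\epsilon$.
\end{Lemma}
\begin{proof}
Cut $J$ into intervals of length $\tau$ and a shorter remainder $I$. By Proposition \ref{prop:window}, the mean of $\rho$ over each interval of length $\tau$ is at most $s$. If $\rho_I>s$, the same proposition gives
\[
|I|(\rho_I-s)\le\tau\epsilon\,\frac{\rho_I-s}{\Psi(\rho_I)}\le\Gamma(s)\epsilon .\qedhere
\]
\end{proof}

\subsection{Passing through a component of $\Omega$}

In this subsection all components of $\Omega$ have volume at most $\epsilon$, and $J$ is an arbitrary interval. A \emph{passage} is the closure of a connected component of $\{t\in J:\rho(t)>0\}$. There are countably many passages, each is thin, and $\rho-s<0$ outside them. A passage is \emph{complete} if $\rho=0$ at both of its ends. At most two passages are incomplete, and a passage with $\rho>0$ at both ends is all of $J$.

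Suppose that $\rho$ exceeds $s$ during a passage and vanishes at one of its ends. The part of the passage between that end and the nearest time at which $\rho=s$ is called a \emph{ramp}. If the speed on a ramp is at most $u$, then $\rho(t)$ is $u$-Lipschitz there, and so
\begin{equation}\label{ramp}
\int_{\rm ramp}(\rho-s)\,dt\le-\frac{s^2}{2u}.
\end{equation}
The next lemma is our version of the trapezoid estimate in \cite[Section 4.3]{LLZ}.

\begin{Lemma}\label{lem:A}
If $\epsilon<\min\{\Psi(s),\epsilon_A(s)\}$, then $\int_J(\rho-s)\,dt\le\Gamma(s)\epsilon$.
\end{Lemma}
\begin{proof}
Only passages during which $\rho$ exceeds $s$ can make a positive contribution. Let such a passage have $j\in\{0,1,2\}$ ramps. Apply \eqref{ramp} to the ramps and Lemma \ref{lem:gain} to the remaining interval. The contribution is at most
\[
\Gamma(s)\epsilon-\frac{js^2}{2\Lmax}\le\Big(1-\frac j2\Big)\Gamma(s)\epsilon .
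\]
The factors $1-j/2$ add up to at most $1$ over all passages.
\end{proof}

For the threshold $\epsilon_B$ we compare the solution with a line instead of a circle.

\begin{Lemma}\label{lem:line}
Let $\varrho$ be a continuous function from a compact interval to $[0,\bar r]$. Suppose that $\int(\varrho-s)^+d\xi\ge\lambda s^2$ with $0<\lambda\le1$. Then
\[
\vol\bigcup_\xi B(\xi e_1,\varrho(\xi))\ge\lambda S(s).
\]
\end{Lemma}
\begin{proof}
Let $p=\min\{\max\varrho,p_s\}$, so that $s<p\le\bar r$, and let $E_q=\{\xi:\varrho(\xi)\ge q\}$. Take $z\in\R^{n-1}$ with $|z|\ne p$ and $q:=q_p(|z|)<\max\varrho$. Every $z$ with $|z|<p$ qualifies, and others qualify only if $p=p_s$. In both cases $k:=\sqrt{q^2-|z|^2}$ is real and positive.

The line $\R\times\{z\}$ meets the union of balls in a set containing $E_q+(-k,k)$. Since $E_q$ is compact and nonempty, this set has length at least $|E_q|+2k$. The map $z\mapsto q_p(|z|)$ carries Lebesgue measure to $\mu(p)\,dq$ on $[s,\infty)$, and $\int_s^\infty|E_q|\,dq=\int(\varrho-s)^+d\xi$. Integrating over $z$, we find that the volume is at least
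\[
\lambda\mu(p)s^2+2\int_{|z|<p}\sqrt{q_p(|z|)^2-|z|^2}\,dz\ge\lambda\Phi_s(p)\ge\lambda S(s).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:B}
If $\epsilon<\epsilon_B(s)$, then $\int_J(\rho-s)\,dt\le2\Gamma(s)\epsilon$.
\end{Lemma}
\begin{proof}
Put $\theta:=\pi\epsilon/\Psi(s)<1$. By Lemma \ref{lem:gain}, each incomplete passage contributes at most $\Gamma(s)\epsilon$. It remains to rule out a complete passage $[t_1,t_2]$ with $\int_{t_1}^{t_2}(\rho-s)\,dt>0$.

Split such a passage into $k=\lceil(t_2-t_1)/\tau\rceil$ equal intervals. On one of them the mean of $\rho$ exceeds $s$. By Proposition \ref{prop:window}, its length is at most $\tau\epsilon/\Psi(s)=2\theta/L_1<\tau/2$. This forces $k=1$, and so $L_1(t_2-t_1)\le2\theta$.

The solution is not constant, so $\dot x\ne0$, and $|\ddot x|\le L_1|\dot x|$ almost everywhere. Hence both $\log|\dot x|$ and the direction of $\dot x$ change at rate at most $L_1$. Let $I$ be the interval between the two ramps, and let $v$ be the least speed on $I$, attained at $t_0$. On the two ramps the speed is at most $ve^{L_1(t_0-t_1)}$ and $ve^{L_1(t_2-t_0)}$, respectively. By \eqref{ramp} and convexity of the exponential,
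\[
\int_I(\rho-s)^+dt\ge\frac{s^2}{2v}\Big(e^{-L_1(t_0-t_1)}+e^{-L_1(t_2-t_0)}\Big)\ge\frac{s^2e^{-\theta}}{v}.
\]
Throughout the passage, $\dot x$ makes an angle at most $\theta$ with its direction at the midpoint. Hence $|x(t)-x(t')|\ge|t-t'|\,v\cos\theta$ for $t,t'\in I$. Apply Lemma \ref{lem:KP} with $y(t)=\xi e_1$, where $\xi=tv\cos\theta$, and then Lemma \ref{lem:line} with $\lambda=e^{-\theta}\cos\theta$. The derivative of $e^{-\theta}\cos\theta$ is at least $-1$ for $\theta\ge0$, so $\lambda\ge1-\theta$. We obtain
\[
\epsilon\ge\vol(W_I)\ge(1-\theta)S(s).
\]
This inequality is equivalent to $\epsilon\ge\epsilon_B(s)$, a contradiction.
\end{proof}

\subsection{Convergence}

Suppose that (i) or (ii) holds with $s\in(0,r]$ in place of $r$ in the threshold. By \eqref{Vrho}, for $J=[t_1,t_2]$,
\[
V(x(t_2))-V(x(t_1))\le-\alpha(r-s)(t_2-t_1)+\alpha\int_J(\rho-s)\,dt .
\]
In case (i) the integral is bounded by Lemma \ref{lem:gain}. In case (ii) it is bounded by Lemma \ref{lem:A} or Lemma \ref{lem:B}, unless $\epsilon<\chi(n)s^n$. In that last situation $\rho<s$ on $D^*$ by Lemma \ref{lem:ball}, so the integral is not positive. This proves \eqref{rate}, and the choice $s=r$ gives the overshoot bound $G$. The thresholds are continuous in $s$, so some $s<r$ can also be used. Part 1 follows with
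\[
T=\frac{c_2-c_1+2\alpha\Gamma(s)\epsilon}{\alpha(r-s)} .
\]

For part 2, suppose that $V(x(t))$ takes a value $c\in(V_0+G,c_2-\Delta)$, and let $t_2$ be the first time it does so. Let $t_1$ be the last earlier time with $V\le c_1+\Delta$, or $t_1=0$ if there is none. The solution lies in $D^*$ on $(t_1,t_2]$, so part 1 and continuity give $c\le V_0+G$, which is false. Thus $V(x(t))\le V_0+G$ for all $t$. The solution cannot leave $D^*$ through its outer boundary, so it reaches $\{V\le c_1+\Delta\}$ by time $T$. Restarting it at that moment gives the last assertion. \qed

\section{Optimality of the thresholds}\label{sec:opt}

We first show that a bad set of prescribed shape can be realized by an admissible system. Write $x=(y,z)\in\R^2\times\R^{n-2}$.

\begin{Lemma}\label{lem:real}
Let $v>\Lmin$, $0<R_1<R_2$, $r_1>r$ and $\delta\ge0$. Let $w:\R^n\to[0,\bar r]$ be $1$-Lipschitz with compact support. Put $m:=1+\delta(1-w/r)^+$ and $C:=\{|y|=R_2,\ z=0\}$, and assume that
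\begin{equation}\label{data}
(1+\delta)v<\Lmax,\qquad \frac{(1+\delta)v}{R_1}+\frac{\delta v}{r}<L_1,\qquad \int_C\frac{w-r_1}{m}\,d\ell>0 ,
\end{equation}
where $d\ell$ is arc length. Let $d$ be the inradius of $\{w>0\}$. If $n=2$, assume also that $d<R_1$ or that $w=r_1$ near $0$. Then some admissible system has a solution that stays in $D^*$ for all $t\ge0$, and has $\Omega$ contained in a translate of $\{w>0\}$.
\end{Lemma}

\begin{proof}
Fix $\Delta>d$, $\beta:=(R_2-R_1)/3$ and $u_0\in(0,R_1/2)$. Choose $R_3>R_2$ such that $w=0$ for $|y|\ge R_3$. Let $\phi$ be a smooth radial function, used on both $\R^2$ and $\R^{n-2}$, such that $|\nabla\phi|\le1$, $\phi(y)=|y|$ for $|y|\ge u_0$, and $0\le\phi\le u_0$ elsewhere. Let
\[
F(y):=\frac{v\,(-y_2,y_1)}{\max\{|y|,R_1\}} ,
\]
which has Lipschitz constant $v/R_1$. Below, $\sigma>0$ is chosen small after all of these.

Suppose first that $n\ge3$. Put $\kappa:=\sigma r_1/v$ and $Z:=\Delta+R_1$. Translate $w$, $m$ and $C$ by a vector $(0,z_0)$ with $\kappa|z_0|=Z$. Define two angles, interpolating linearly in $|z|$ and $|y|$:
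\[
\psi_1=\begin{cases}0,&\kappa|z|\le Z+\beta,\\ \pi/2,&\kappa|z|\ge Z+2\beta,\end{cases}\qquad
\psi_2=\begin{cases}\pi/2,&|y|\le u_0,\\ 0,&|y|\ge2u_0.\end{cases}
\]
Let $\psi:=\max\{\psi_1,\psi_2\}$ and $U:=\phi(y)+\phi(\kappa z)$, and define
\[
f:=\big(m\cos\psi\,F(y),\,0\big)+\sigma(w-r_1)\Big((1-\sin\psi)\nabla\phi(y),\ \kappa^{-1}\sin\psi\,(\nabla\phi)(\kappa z)\Big).
\]
This field is Lipschitz and $f(0)=0$. We take $D^*=\{Z+R_1+2\beta<U<Z+R_3+1\}$, and we take $D=\{u_1\le U\le u_2\}$ to be the closed band that is wider by $\Delta$ on each side. Note that $u_1>4u_0$.

\emph{(a) The derivative of $U$.} At a point of $D$, $\psi<\pi/2$ implies $|y|>u_0$, and $\psi>0$ implies $\kappa|z|>u_0$. Since $F\perp\nabla\phi(y)$, it follows that $\dot U=\sigma(w-r_1)$ on $D$.

\emph{(b) The bounds \eqref{fbounds}.} At a point of $D^*$, $|y|\le R_1$ implies $\psi_1=\pi/2$. So on $D^*$ we have $\psi=\psi_1$, and $|F|=v$ wherever $\cos\psi\ne0$. For small $\sigma$, $w$ vanishes wherever $\psi_1>0$. Thus on $D^*$ the field $f$ equals
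\[
\big(m\cos\psi_1\,F(y),\ -v\sin\psi_1\,(\nabla\phi)(\kappa z)\big)
\]
plus a field whose size and Lipschitz constant are $O(\sigma)$. The displayed field has norm in $[v,(1+\delta)v]$ on $D^*$. Its Lipschitz constant is at most $(1+\delta)v/R_1+\delta v/r+O(\sigma)$. So \eqref{data} gives \eqref{fbounds} for small $\sigma$.

\emph{(c) A trapped solution.} On $\{z=z_0,\ |y|\ge R_1\}$ we have $\psi=0$ and $\dot z=0$. In polar coordinates $(u,\varphi)$ for $y$, the motion there obeys
\[
\frac{du}{d\varphi}=\frac{\sigma u(w-r_1)}{mv}.
\]
The solution with $u(0)=R_2$ has $u(2\pi)=R_2+\frac\sigma v\int_C\frac{w-r_1}m\,d\ell+O(\sigma^2)>R_2$. Solutions of a scalar equation are ordered, so $u(\varphi+2\pi)>u(\varphi)$ for all $\varphi\ge0$. Hence $u\ge R_2-O(\sigma)$ forever. Also $u\le R_3$, because $u$ decreases where $w=0$. Since $U=Z+u$ along this solution, it stays in $D^*$.

\emph{(d) The function $V$.} Let $V=(U+c)\zeta$. Here $\zeta$ is smooth, $\zeta(0)=0$, $0<\zeta\le1$ elsewhere, and $\zeta=1$ outside a small ball about $0$ on which $U<u_1$. Take
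\[
c_i=u_i+c,\qquad \alpha=\sigma,\qquad a=\sigma r/c_1,\qquad b=\sigma(\bar r-r).
\]
By (a), these constants are valid, and they give the prescribed $r$ and $\bar r$. If $c$ is large then $ac_2\le\sigma r_1$, so $\Omega\subseteq\{w>0\}$. Finally $M_1\le\sqrt{1+\kappa^2}$, so $\Delta\ge M_1d_\Omega$ for small $\sigma$.

Now let $n=2$. Omit $z$, and put $Z=0$ and $\psi=0$. If $d<R_1$, choose $\Delta\in(d,R_1)$ and $u_0<R_1-\Delta$. Then $|y|>u_0$ on $D$, and (a)--(d) hold as before.

If instead $w=r_1$ near $0$, choose $u_0$ so that $w=r_1$ for $|y|\le u_0$. Then (a) holds on the whole disk $\{U\le u_2\}$. Translate this disk, together with $f$, $w$ and $U$, far from the origin. On a disk about the origin use the same formula for $f$ with $w=0$, and put $U=\phi(y)-\Delta$. Extend $f$ to a Lipschitz field, and extend $U$ to a smooth function that exceeds $u_2$ outside the two resulting components of $\{U\le u_2\}$. Statements (a)--(c) hold as before. The Lipschitz bounds for pairs of points in different components hold because the components are far apart. Step (d) is unchanged.
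\end{proof}

The second ingredient, proved in Appendix \ref{app:spindle}, is that Lemma \ref{lem:line} is attained.

\begin{Lemma}\label{lem:spindle}
There is a $1$-Lipschitz function $\varrho_*:[-\ell/2,\ell/2]\to[0,\bar r]$, with $\ell>0$, which vanishes at both ends and has mean value $r$, and for which $\bigcup_\xi B(\xi e_1,\varrho_*(\xi))$ has volume $S(r)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The lower bounds follow from part 1 of Theorem \ref{thm:main}.

\emph{The torus.} Take $\delta=0$, radii $R<R_1<R_2$ close to $R$, and levels $r<r_1<r_2<\bar r$ close to $r$. Take $\Lmin<v<\min\{\Lmax,L_1R_1\}$ and $w=(r_2-\operatorname{dist}(\cdot,C))^+$. Then \eqref{data} holds. If $n=2$ and $R\ge r$, choose $r_2<R_1$, so that $d=r_2<R_1$. If $n=2$ and $R<r$, choose $R_2<r$ and $r_2-r_1<R_2$, and replace $w$ by $\max\{w,\ r_1-(|y|-R_2)^+\}$. This makes $w=r_1$ near $0$ and does not change $\{w>0\}$. In all cases $\vol\{w>0\}$ is as close to $\Psi(r)$ as we like. Lemma \ref{lem:real} gives $\epsilon^*_{\rm comp}\le\epsilon^*_{\rm tot}\le\Psi(r)$.

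\emph{The chain of spindles.} Take $v\in(\Lmin,\Lmax)$, then $\delta>0$ small, then $R_1>\bar r$ large, so that the first two conditions in \eqref{data} hold. For $\lambda\in(0,1]$ let
\[
w_\lambda(x):=\max_{|\xi|\le\ell/2}\big(\lambda\varrho_*(\xi)-|x-\lambda\xi e_1|\big)^+ .
\]
This function is $1$-Lipschitz, and $w_\lambda(\lambda\xi e_1)=\lambda\varrho_*(\xi)$. The set $\{w_\lambda>0\}$ has volume $\lambda^nS(r)$. It lies in the slab $|x_1|<\lambda\ell/2$ and within distance $\bar r$ of the $x_1$-axis. Consider
\begin{equation}\label{weighted}
\int_{-\ell/2}^{\ell/2}\frac{w_\lambda(\xi e_1)-r_1}{1+\delta(1-w_\lambda(\xi e_1)/r)^+}\,d\xi .
\end{equation}
For $\lambda=1$ and $r_1=r$ this is positive: the numerator has integral zero, and the denominator reduces only its negative part. So \eqref{weighted} is positive for some $\lambda<1$ and $r_1>r$, which we fix.

Let $C$ have length $N\ell$. Place $N$ congruent copies of $w_\lambda$ with their centers equally spaced on $C$ and their axes tangent to $C$, and let $w$ be their maximum. For large $N$ we have $R_2>R_1$, and the supports of the copies are disjoint, so $d\le\bar r<R_1$. Moreover $N^{-1}\int_C(w-r_1)/m\,d\ell$ tends to \eqref{weighted} as $N\to\infty$. Lemma \ref{lem:real} gives $\epsilon^*_{\rm comp}\le\lambda^nS(r)<S(r)$.

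\emph{The consequences.} The condition $\epsilon_A(r)\ge\Psi(r)$ means $\Lmax\Gamma(r)\Psi(r)\le r^2$. Since $\Psi$ is increasing, $\Gamma(r)\Psi(r)\le\tau(\bar r-r)$. Since $\Psi(p)/p^{n-1}$ is nondecreasing, for $n\ge3$ we also have
\[
\Gamma(r)\Psi(r)\le\tau\max_{p\ge r}\,(p-r)\Big(\frac rp\Big)^{n-1}=\tau r\,\frac{(n-2)^{n-2}}{(n-1)^{n-1}}\le\frac{\tau r}{2(n-1)} .
\]
This proves part 1. Part 2 follows from $\epsilon_B(r)\le\bar\epsilon(r)\le\epsilon^*_{\rm comp}\le\min\{S(r),\Psi(r)\}$.
\end{proof}

\begin{Remark}
Theorem \ref{thm:opt} concerns the class in which \eqref{fbounds} is required on $D^*$. Suppose one requires it on all of $D$, as in \cite{LLZ}. Step (b) used only the lower bound on $U$. So in the torus example we may place the lower boundary of $D$, instead of that of $D^*$, at the level $Z+R_1+2\beta$, and enlarge the radius of $C$ by $\Delta$, which can be taken close to $r$. For $R\ge r$, the optimal total-volume threshold in this smaller class therefore lies between $\Psi(r)$ and $(1+r/R)\Psi(r)$.
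\end{Remark}

\section{Global asymptotic stability}\label{sec:global}

The iteration over bands in \cite[Section 5]{LLZ} can be run with the new thresholds. It needs neither global Lipschitz constants nor a relation between $b$ and $a$.

\begin{Theorem}
Let $V$ be radially unbounded. Suppose that for every $c>0$ the hypotheses of Theorem \ref{thm:main} hold with $c_1=c$ and $c_2=2c$, with constants that may depend on $c$, and that $\Delta+G\le c/4$. Then the origin is globally asymptotically stable for \eqref{sys}.
\end{Theorem}
\begin{proof}
Given $x(0)\ne0$, apply part 2 of Theorem \ref{thm:main} with $c=\frac23V(x(0))$. It gives $V(x(t))\le\frac76V(x(0))$ for all $t\ge0$, which proves stability and forward completeness. It also gives $V(x(t))\le\frac56V(x(0))$ for all large $t$. Repeating the argument shows that $V(x(t))\to0$.
\end{proof}

\section{Examples and discussion}\label{sec:ex}

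\subsection{Examples}

For the planar example of \cite[Section 6]{LLZ}, the constants reported there are
\[
ac_1=0.98,\quad \alpha\approx186,\quad L_1\approx90.78,\quad \Lmin=1.4,\quad \Lmax=\sqrt5,\quad b=0.0128 .
\]
With $\eta=0.6$ they give $\min\{\epsilon_1,\epsilon_2\}\approx3.86\times10^{-4}$. The same constants give $2\pi\Lmax(\bar r-r)\approx9.7\times10^{-4}$ and $L_1r^2\approx2.5\times10^{-3}$. So part 1 of Theorem \ref{thm:opt} applies, and the exact componentwise threshold is $4\pi Rr\approx1.02\times10^{-3}$.

The next system has the same form, but $V=|x|^2$ grows much faster in the bad set:
\[
\dot x=\begin{pmatrix}-\lambda(x)&-100\\100&-\lambda(x)\end{pmatrix}x,\qquad
\lambda(x)=1-10\big(1-100|x-x_c|\big)^+,\qquad x_c=(1,0).
\]
Here $\dot V=-2\lambda V$. Take $a=2$, $c_1=0.81$ and $c_2=1.21$. Then $\Omega=B(x_c,0.01)$, and $\dot V(x_c)=18>11ac_1$, so the hypothesis $b<ac_1$ of \cite{LLZ} fails.

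We have $|\lambda|\le9$ and $|\nabla\lambda|\le1000$, and $\nabla\lambda$ is supported in $|x|\le1.01$. On $D$ we may therefore take $\Lmin=90$, $\Lmax=111$, $L_1=1111$, $M_1=2.2$, $M_2=2$ and $\alpha=2667\ge M_1L_1+M_2\Lmax$. Then
\[
\vol(\Omega)=\pi\times10^{-4}<6.1\times10^{-4}<4\pi Rr=\Psi(r),
\]
so condition (i) holds. We can take $\Delta=0.022$, and \eqref{Psilow} gives $G\le\alpha\vol(\Omega)/(2\Lmin)<0.005$. Every solution starting in $\{V<1.183\}$ thus enters $\{V\le0.837\}$ and stays there. Since $\dot V=-2V$ outside $\{0.98\le V\le1.03\}$, the origin is globally asymptotically stable.

\subsection{Discussion}

The second example cannot be handled by any componentwise criterion in these constants. Indeed, suppose that $\dot V(x)\ge ac_1$ at some $x\in D^*$. By Lemma \ref{lem:ball}, $\Omega$ contains a ball of radius $2r$. By Lemma \ref{lem:line} with $\varrho(\xi)=2r-|\xi|$, this ball has volume at least $S(r)$, which exceeds $\epsilon^*_{\rm comp}$. So under (ii) the inequality $\dot V<ac_1$ holds automatically on $D^*$ and need not be checked. Under (i) it can fail by a wide margin.

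The non-vanishing hypothesis of \cite{LLZ} is replaced by a continuous dependence on $\Lmin$. As $\Lmin\to0$, the torus shrinks to a ball of radius $r$. A bad set smaller than this ball forces $\dot V<0$ on $D^*$. By Theorem \ref{thm:opt}, then, a lower bound on the speed is indispensable if a criterion of this kind is to let $V$ increase.

One might expect the formula $\epsilon^*_{\rm comp}=\min\{\Psi(r),S(r)\}$. Theorem \ref{thm:opt} shows that it fails whenever $S(r)\le\Psi(r)$. The reason is visible in the construction: a solution can speed up near the tips of a spindle, where $V$ decreases.

\section{Conclusion}\label{sec:concl}

In terms of the constants $r,\bar r,L_1,\Lmin,\Lmax$, the largest total volume that an almost Lyapunov criterion can allow is the volume $\Psi(r)$ of a solid torus. The same number is the exact threshold for connected components in an explicit range, which includes the example of \cite{LLZ}. For slowly varying fields the componentwise threshold tends to the spindle volume $S(r)$. Between these regimes we have determined it only up to a factor of at most $1+\pi$, and its exact value there remains open.

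\appendix

\section{Proof of Proposition \ref{prop:chord}}\label{app:chord}

Busenberg, Fisher and Martelli \cite{BFM} derived Yorke's bound from Wirtinger's inequality. We apply that inequality to an arc which need not be closed, after subtracting a function that absorbs the boundary terms.

The case $v=0$ is trivial. Otherwise rescale so that $L=v=1$, and shift time so that the midpoint of $t$ and $t'$ is $0$. We must show that $w(\sigma):=x(\sigma)-x(-\sigma)$ satisfies $|w(\sigma)|\ge2\sin\sigma$ for $0\le\sigma\le\pi$, as long as it is defined.

The function $y:=\dot x$ is locally Lipschitz, and $|\dot y|\le|y|$ almost everywhere. So the unit vector $y/|y|$ moves with speed at most $1$. With $e=y(0)/|y(0)|$, this gives $y(t)\cdot e\ge\cos t$ for $|t|\le\pi/2$. Integration proves the claim for $\sigma\le\pi/2$.

Now fix $\sigma\in(\pi/2,\pi)$, and write
\[
w=w(\sigma),\qquad w'=y(\sigma)+y(-\sigma),\qquad d=y(\sigma)-y(-\sigma).
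\]
Here $w'$ is the derivative of $w(\sigma)$, and $|d|\le|w|$ by hypothesis. Let
\[
Q(y):=\int_{-\sigma}^\sigma\big(|\dot y|^2-|y|^2\big)\,dt ,
\]
so that $Q(y)\le0$. Put $c:=\cot\sigma<0$ and $k:=\sin\sigma-\sigma\cos\sigma=(1-\sigma c)\sin\sigma>0$. Let $u(t):=A\cos t+B\sin t+C$, where
\[
A=\frac{w-\sigma w'}{2k},\qquad B=\frac{d}{2\sin\sigma},\qquad C=\frac{w'\sin\sigma-w\cos\sigma}{2k}.
\]
Then $u(\pm\sigma)=y(\pm\sigma)$ and $\int_{-\sigma}^{\sigma}u\,dt=w$. So $y-u$ vanishes at both ends and has mean zero. Since $2\sigma<2\pi$, Wirtinger's inequality for periodic functions gives $Q(y-u)\ge0$. Since $\ddot u+u=C$ is constant, integration by parts shows that the cross term between $u$ and $y-u$ in $Q$ vanishes. Hence $Q(u)\le Q(y)\le0$.

Another integration by parts gives $Q(u)=-A\cdot w'\sin\sigma+B\cdot d\cos\sigma-C\cdot w$. Substituting the coefficients,
\[
2(1-\sigma c)\,Q(u)=\sigma|w'|^2-2w\cdot w'+c|w|^2+c(1-\sigma c)|d|^2 .
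\]
The coefficient of $|d|^2$ is negative, so $|d|\le|w|$ yields
\[
\sigma|w'|^2-2w\cdot w'+(2c-\sigma c^2)|w|^2\le0 .
\]
Suppose that $w\ne0$, and put $p:=w\cdot w'/|w|^2$, which is the logarithmic derivative of $|w(\sigma)|$. Since $|w'|^2\ge p^2|w|^2$, we get
\[
(p-c)\big(\sigma(p+c)-2\big)\le0 .
\]
If $p<c$, both factors would be negative. Therefore $p\ge\cot\sigma$. This says that $|w(\sigma)|/\sin\sigma$ is nondecreasing on $[\pi/2,\pi)$ for as long as $w\ne0$. It is at least $2$ at $\sigma=\pi/2$, so $w$ does not vanish and the ratio remains at least $2$. \qed

\section{Proof of Lemma \ref{lem:spindle}}\label{app:spindle}

Take $s=r$. For $r<p\le p_r$, let $u_p(q)$ be the inverse of $q_p$ for $r\le q\le p$, and put $u_p(q)=0$ for $0\le q\le r$. Define
\[
N(p):=\int_r^p\frac{2q(q-r)}{\sqrt{q^2-u_p(q)^2}}\,dq .
\]
For $p<p_r$ the expression under the root has a simple zero at $q=p$, so $N(p)$ is finite. Differentiate \eqref{S}. The integrand vanishes at $|z|=p$, we have $\partial_pq_p=-(q_p-r)\mu'/\mu$, and $z\mapsto q_p(|z|)$ carries $dz$ to $\mu\,dq$. This gives
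\[
\Phi_r'(p)=\mu'(p)\big(r^2-N(p)\big),\qquad \mu'(p)<0\qquad(r<p<p_r).
\]
If $n\ge3$, the zero is double when $p=p_r$. By Fatou's lemma, $N(p)\to\infty$ as $p\uparrow p_r$, so $\Phi_r$ is increasing just below $p_r$. Thus, in every dimension, a minimizer $p$ in \eqref{S} satisfies $p<p_r$ and $\Phi_r'(p)\le0$. Hence $N(p)\le r^2$. Fix this $p$, and define
\[
\ell(q):=\frac{r^2-N(p)}{p-r}+\int_q^p\frac{2k\,dk}{\sqrt{k^2-u_p(k)^2}},\qquad 0\le q\le p,\qquad \ell:=\ell(0).
\]
Let $\varrho_*$ be the even function on $[-\ell/2,\ell/2]$ with maximum $p$ and with $\{\varrho_*\ge q\}=[-\ell(q)/2,\ell(q)/2]$. It vanishes at both ends. It is $1$-Lipschitz because $\ell'(q)\le-2$. Since $\ell'(q)=-2$ for $q<r$, we have $\int(r-\varrho_*)^+d\xi=r^2$. Also $\int(\varrho_*-r)^+d\xi=\int_r^p\ell(q)\,dq=r^2$. So $\varrho_*$ has mean value $r$.

The line $\R\times\{z\}$ misses the union of the balls if $|z|\ge p$. If $0<|z|<p$, it meets the union inside a centered interval of length
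\[
\sup_{|z|<q\le p}\Big(\ell(q)+2\sqrt{q^2-|z|^2}\Big).
\]
The derivative in $q$ of the expression in parentheses has the sign of $|z|-u_p(q)$, so the supremum is attained at $q=q_p(|z|)$. Integrating over $z$ as in Lemma \ref{lem:line}, we see that the volume is at most $\Phi_r(p)=S(r)$. Lemma \ref{lem:line} gives the reverse inequality. \qed

\end{document}
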